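# Moment convergence along likelihood maximizing sequences: an exact criterion, sharp rates and an unconditional remedy

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the maximum likelihood estimator in an exponential family does not exist, Eck and Geyer estimate the limiting model from the Fisher information at an approximate maximizer. Their justification is a sufficient condition for cumulant generating functions to converge along every likelihood maximizing sequence. We show that this condition omits a hypothesis, and we replace it by necessary and sufficient conditions. The criterion is geometric for locally finite supports and analytic for arbitrary measures. We obtain optimal rates for the moments and, on lattices, for the estimated null space. Finally, shrinking the approximate maximizer toward a fixed parameter recovers the null space with no discreteness, regularity or polyhedrality assumption.

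## 1. Setting and previous work

Let $\lambda$ be a nonzero Borel measure on $\mathbb R^d$, and put
$$f_\theta(y)=e^{\theta\cdot y},\qquad L(\theta)=\int f_\theta\,d\lambda,\qquad \Theta=\{L<\infty\},\qquad dP_\theta=\frac{f_\theta}{L(\theta)}\,d\lambda .$$
The Fisher information $I(\theta)$ is the covariance matrix of $P_\theta$. Let $x$ be the observed canonical statistic. We make only two standing assumptions: **$\Theta$ has nonempty interior, and the log likelihood $\theta\cdot x-\log L(\theta)$ is bounded above.**

After translating $\lambda$ and multiplying it by a constant, we may assume
$$x=0,\qquad \inf L=1 .$$
Then $\Delta(\theta)=\log L(\theta)$ is the amount by which the log likelihood falls short of its supremum. Write $S_\varepsilon=\{\Delta\le\varepsilon\}$. A sequence $(\theta_n)$ in $\Theta$ is *maximizing* if $\Delta(\theta_n)\to0$.

Along every maximizing sequence, $P_{\theta_n}$ converges in total variation to the same law $P^*$, the generalized maximum likelihood estimate of Csiszár and Matúš [4]. Let $\kappa_\theta(t)=\Delta(\theta+t)-\Delta(\theta)$ and $\kappa^*$ be the cumulant generating functions of $P_\theta$ and $P^*$.

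**Definition.** A maximizing sequence is *good* if $\kappa_{\theta_n}(t)\to\kappa^*(t)<\infty$ for all $t$ in some neighbourhood of $0$. The measure $\lambda$ is *stable* (at $x$) if every maximizing sequence is good.

### Known results

- Csiszár and Matúš [3, 4] describe total variation limits in full generality. Such convergence does not control moments when the support is unbounded.
- For finite supports, Matúš [7] describes the variance function along segments that approach the boundary of the mean space.
- For regular families with countable support and polyhedral convex support, Rinaldo, Fienberg and Zhou [8] obtain convergence of the Fisher information along rays.
- Eck and Geyer [6, Theorem 7] assert stability under the conditions of Brown [1]. These require a countable support and an open $\Theta$. Each support point must also lie in the relative interior of an exposed face $F$ of the convex support, with $F$ equal to the convex support of $\lambda|_F$. Their proof takes the convex support to be a polyhedron and rests on their Theorem 6, which concerns a single sequence. They deduce convergence of estimated null spaces and give one unstable example. They give no converse and no rate.
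- Dudík, Schapire and Telgarsky [5] show that a finite convex function extends continuously to their compactification of $\mathbb R^d$ exactly when its barrier cone is polyhedral. This yields stability when $\Theta=\mathbb R^d$ and the convex core, defined below, generates a polyhedral cone. We claim no novelty for that case. Such continuity is not necessary for stability, since every measure of bounded support is stable.

## 2. New results

Let $V$ be the linear span of the support of $P^*$, and let $\pi$ be the orthogonal projection onto $V$. Let $B_R$ be the closed ball of radius $R$ about $0$. The *convex core* $\operatorname{cc}(\lambda)$ is the intersection of all convex Borel sets of full measure [2]. If $\lambda$ is purely atomic, it is the convex hull of the atoms. We use two conditions.

**(M)** $P^*$ has mean $x=0$, and $P^*=P_{\theta^\circ}(\,\cdot\mid V)$ for some $\theta^\circ\in\operatorname{int}\Theta$.

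**(G)** There are a finite set $Z\subset\operatorname{cc}(\lambda)$ and a radius $R$ such that $\lambda$-almost every $y\notin B_R$ lies in $\operatorname{cone}Z$.

Here $\operatorname{cone}$ denotes the set of finite nonnegative combinations, with no closure taken.

**Theorem 1 (geometric criterion).**

1. Some maximizing sequence is good if and only if (M) holds. Condition (M) is automatic if $\Theta=\mathbb R^d$.
2. If (M) and (G) hold, then $\lambda$ is stable. More precisely, let $U=\operatorname{int}\Theta-\theta^\circ+V^\perp$. Along every maximizing sequence, $\kappa_{\theta_n}(t)\to\kappa^*(t)<\infty$ for $t\in U$, and $\kappa_{\theta_n}(t)=\infty$ eventually for $t\notin\overline U$.
3. Suppose the support $X$ of $\lambda$ has finitely many points in each ball. Then **$\lambda$ is stable if and only if (M) holds and $\operatorname{cone}(X-x)$ is polyhedral.**
4. For arbitrary $\lambda$, suppose (M) holds and (G) fails. Then some measure $\lambda'\le\lambda$, equivalent to $\lambda$, has the same $P^*$, satisfies (M), and is unstable.

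In particular, if $\Theta=\mathbb R^d$, then (G) holds if and only if every measure equivalent to $\lambda$ with everywhere finite Laplace transform is stable at $x$.

Example 1 below shows that Theorems 6 and 7 of [6] are false as stated, because (M) can fail. Theorem 1 gives the exact repair. Suppose $\lambda$ is atomic, its convex support is a polyhedron, and every face $F$ is the convex support of $\lambda|_F$. The relative interior of each face then lies in the convex hull of the atoms, so the whole polyhedron does, and (G) holds. The conclusion of [6, Theorem 7] therefore holds precisely when (M) does. The applications in [6] to logistic and Poisson regression have $\Theta=\mathbb R^d$ and are unaffected.

The next theorem characterizes stability for every measure. Put $L_R(\theta)=\int_{B_R}f_\theta\,d\lambda$.

**Theorem 2 (analytic criterion and rate).** The following are equivalent, where in each item $\varepsilon,\delta,R,C$ denote suitable positive constants.

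- (a) $\lambda$ is stable.
- (b) $\sup_{\theta\in S_\varepsilon}E_\theta e^{\delta|Y|}<\infty$.
- (c) $E^*e^{\delta|Y|}<\infty$, and $\int e^{\delta|y|}\,d|P_\theta-P^*|\le C\sqrt{\Delta(\theta)}$ for all $\theta\in S_\varepsilon$.
- (d) $S_\varepsilon\subset\operatorname{int}\Theta$, and $\{P_\theta:\theta\in S_\varepsilon\}$ is tight.
- (e) $L$ is bounded on $\{\theta\in\mathbb R^d:L_R(\theta)\le e^\varepsilon\}$.

If $\Theta$ is open, they are also equivalent to each of the following.

- (f) The means are bounded along every maximizing sequence.
- (g) The Fisher information is bounded along every maximizing sequence.

So a regular family has only two possible behaviours. Either every moment converges at rate $\sqrt\Delta$, or the Fisher information is unbounded along some maximizing sequence.

Instability can be removed by shrinking. Fix any $\theta_0\in\operatorname{int}\Theta$, and for $0<\alpha<1$ put
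$$\theta^{[\alpha]}=(1-\alpha)\theta+\alpha\theta_0\in\operatorname{int}\Theta .$$

**Theorem 3 (moments without (M) or (G)).** Let $k>0$ and $E^*|Y|^k<\infty$. If $\alpha_n\to0$ and $\Delta(\theta_n)=o(\alpha_n^k)$, then
$$\int(1+|y|^k)\,d\big|P_{\theta_n^{[\alpha_n]}}-P^*\big|\to0 .$$

The algorithm of [6] aims to find the space
$$N=\{u: u\cdot Y\text{ is $P^*$-almost surely constant}\}.$$
Say that a matrix depending on $\theta$ *recovers $N$ at rate $r(\Delta)$* if there are $C,\gamma>0$ such that the following hold whenever $\Delta=\Delta(\theta)>0$ is small enough:

- The smallest $\dim N$ eigenvalues are at most $Cr(\Delta)$, and the others are at least $\gamma$.
- The spectral projection for those smallest eigenvalues is within $Cr(\Delta)$, in operator norm, of the projection onto $N$.

**Theorem 4 (null space).**

1. For **every** $\lambda$ and each fixed $\alpha\in(0,1)$, the matrix $I(\theta^{[\alpha]})$ recovers $N$ at rate $\Delta^{1-\alpha}$.
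2. If $E^*|Y|^2<\infty$, the choice $\alpha=1/\log(1/\Delta)$ gives rate $\Delta\log^2(1/\Delta)$.
3. If $\lambda$ is stable, $I(\theta)$ itself recovers $N$ at rate $\Delta\log^2(1/\Delta)$. If in addition the support lies in a translate of $\mathbb Z^d$, the rate is $\Delta$.

Part 1 with $\alpha=1/2$ changes one step of the algorithm in [6]: evaluate the Fisher information at the midpoint of $\theta_0$ and the last iterate.

Section 8 shows that the rate $\sqrt\Delta$ in Theorem 2, the threshold $o(\alpha_n^k)$ in Theorem 3 and the lattice rate $\Delta$ in Theorem 4 are optimal. Constants may depend on $\lambda,x,\theta_0,k$, and on $\alpha$ when it is fixed.

## 3. Preliminaries

Since $\Theta\ne\emptyset$, the measure $\lambda$ is finite on bounded sets. The function $\Delta$ is convex and lower semicontinuous, and it is smooth on $\operatorname{int}\Theta$. We use three standard facts.

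**(F1)** We have $e^{\delta|y|}\le\sum_{i=1}^d\big(e^{\delta\sqrt d\,y_i}+e^{-\delta\sqrt d\,y_i}\big)$. Hence $\theta\in\operatorname{int}\Theta$ if and only if $e^{\delta|y|}f_\theta$ is integrable for some $\delta>0$.

**(F2)** For each finite $Z$ there is a constant $K$ such that every $y\in\operatorname{cone}Z$ can be written $y=\sum_{z\in Z} a_zz$ with $a_z\ge0$ and $\sum a_z\le K|y|$. This follows from Carathéodory's theorem, which lets us use linearly independent generators.

**(F3)** If a probability measure with a mean is carried by a convex Borel subset of $\mathbb R^d$, its mean lies in that set. Hence the mean of any probability measure $Q\ll\lambda$ lies in $\operatorname{cc}(\lambda)$.

The first lemma is a Hellinger form of the existence theorem in [4]. We include a proof by the usual parallelogram argument.

**Lemma 1.** There is $\theta^*\in V$ such that $P^*$ has $\lambda$-density $f_*=f_{\theta^*}\mathbf 1_V$, and
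$$\int\big(\sqrt{f_\theta}-\sqrt{f_*}\big)^2d\lambda\le e^{\Delta(\theta)}-1\qquad(\theta\in\Theta).\tag{1}$$
As $\Delta(\theta)\to0$, we have $f_\theta\to f_*$ in $L^1(\lambda)$ and $\pi\theta\to\theta^*$.

*Proof.* In $L^2(\lambda)$,
$$\big\|\sqrt{f_\theta}-\sqrt{f_\eta}\big\|^2=L(\theta)+L(\eta)-2L\big(\tfrac{\theta+\eta}2\big)\le L(\theta)+L(\eta)-2 .$$
So along a maximizing sequence, $\sqrt{f_{\theta_n}}$ is Cauchy. Call its limit $\sqrt{f_*}$. Taking $\eta=\theta_n$ and passing to the limit gives (1). The $L^1$ convergence follows, so $f_*$ is the density of $P^*$.

Pass to a subsequence that converges almost everywhere. The set $W$ of points $y$ at which $\theta_n\cdot y$ has a finite limit is a subspace, and the limit is a linear function $\ell$ on $W$. Thus $f_*=e^\ell\mathbf 1_W$ almost everywhere. It follows that $V\subset W$ and $\lambda(W\setminus V)=0$. Let $\theta^*\in V$ represent $\ell|_V$.

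Finally, every maximizing sequence has a subsequence with $\theta_n\cdot y\to\theta^*\cdot y$ for $P^*$-almost every $y\in V$. Such points span $V$, so $\pi\theta_n\to\theta^*$. ∎

## 4. Shrinkage

**Lemma 2.** Choose $\rho>0$ with $A=\int e^{\rho|y|}f_{\theta_0}\,d\lambda<\infty$, and put $q_\alpha=f_*^{1-\alpha}f_{\theta_0}^\alpha$. Then $\int e^{\alpha\rho|y|}q_\alpha\,d\lambda\le A^\alpha$, and for all $\theta\in\Theta$,
$$\int e^{\alpha\rho|y|}\Big(\sqrt{f_{\theta^{[\alpha]}}}-\sqrt{q_\alpha}\Big)^2d\lambda\le A^\alpha\big(e^{\Delta(\theta)}-1\big)^{1-\alpha}.\tag{2}$$

*Proof.* The first bound is Hölder's inequality. For $a,b\ge0$ we have $|a^{1-\alpha}-b^{1-\alpha}|\le|a-b|^{1-\alpha}$. So the integrand in (2) is at most
$$\Big[\big(\sqrt{f_\theta}-\sqrt{f_*}\big)^2\Big]^{1-\alpha}\big[e^{\rho|y|}f_{\theta_0}\big]^\alpha .$$
Apply Hölder's inequality and (1). ∎

There is $C$, independent of $\alpha$, with $1+|y|^k\le C\alpha^{-k}e^{\alpha\rho|y|}$. Hence for $\Delta(\theta)\le1$, and again with $C$ independent of $\alpha$,
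$$\int(1+|y|^k)\Big(\sqrt{f_{\theta^{[\alpha]}}}-\sqrt{q_\alpha}\Big)^2d\lambda\le C\alpha^{-k}\Delta(\theta)^{1-\alpha}.\tag{3}$$
For nonnegative $w,f,g$, put $H^2=\int w(\sqrt f-\sqrt g)^2d\lambda$. The Cauchy–Schwarz inequality gives
$$\int w|f-g|\,d\lambda\le H^2+2H\Big(\int wg\,d\lambda\Big)^{1/2}.\tag{4}$$

**Proof of Theorem 3.** Take $w=1+|y|^k$. We have $q_{\alpha_n}\to f_*$ pointwise and $q_{\alpha_n}\le f_*+f_{\theta_0}$. By dominated convergence, $\int w|q_{\alpha_n}-f_*|\,d\lambda\to0$.

The right side of (3) tends to $0$, because
$$\alpha^{-k}\Delta^{1-\alpha}=(\Delta/\alpha^k)^{1-\alpha}\alpha^{-k\alpha}\qquad\text{and}\qquad \alpha_n^{-k\alpha_n}\to1 .$$
By (4), $\int w|f_{\theta_n^{[\alpha_n]}}-f_*|\,d\lambda\to0$. In particular the normalizing constants tend to $1$, and the theorem follows. ∎

**Proof of Theorem 1(1).** Consider the condition

**(M′)** $\theta^*=\pi\theta^\circ$ for some $\theta^\circ\in\operatorname{int}\Theta$.

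It clearly holds if $\Theta=\mathbb R^d$. We prove three implications.

*(M) implies (M′), with the same $\theta^\circ$.* Under (M), $(\pi\theta^\circ-\theta^*)\cdot Y$ is $P^*$-almost surely constant. The constant is $0$, since $P^*$ has mean $0$. The support of $P^*$ spans $V$, so $\pi\theta^\circ=\theta^*$.

*(M′) gives a good sequence.* Apply Lemma 2 with $\theta_0=\theta^\circ$ and $\alpha=1/2$, so that $q_\alpha=f_*$. For any maximizing sequence $(\theta_n)$, put $\eta_n=(\theta_n+\theta^\circ)/2$. By (2) and (4),
$$\int e^{\rho|y|/2}|f_{\eta_n}-f_*|\,d\lambda\to0 .$$
Thus $(\eta_n)$ is maximizing and good.

*A good sequence $(\theta_n)$ gives (M).* Near $0$ we have $\kappa^*(t)=\lim\Delta(\theta_n+t)\ge0=\kappa^*(0)$. Hence $P^*$ has mean $0$.

For some $\delta>0$ and all large $n$, the points $\theta_n\pm\delta e_i$ lie in $\Theta$. By convexity, so does the ball of radius $\delta/\sqrt d$ about $\theta_n$. By Lemma 1, $\theta^\circ=\theta_n+\theta^*-\pi\theta_n$ lies in $\operatorname{int}\Theta$ for large $n$. It satisfies $\pi\theta^\circ=\theta^*$, so $P^*=P_{\theta^\circ}(\,\cdot\mid V)$. ∎

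## 5. Proof of Theorem 2

**(a)⇒(b).** If (b) fails, choose $\theta_n\in S_{1/n}$ with $E_{\theta_n}e^{|Y|/n}\ge n$. By (F1), a good sequence has $\limsup E_{\theta_n}e^{\delta|Y|}<\infty$ for some $\delta>0$. So this maximizing sequence is not good.

**(b)⇒(c).** Lemma 1 and Fatou's lemma give $E^*e^{\delta|Y|}<\infty$. For $\theta\in S_\varepsilon$, by (1) and (b),
$$\int e^{\delta|y|/2}|f_\theta-f_*|\,d\lambda\le\big\|\sqrt{f_\theta}-\sqrt{f_*}\big\|\;\big\|e^{\delta|y|/2}\big(\sqrt{f_\theta}+\sqrt{f_*}\big)\big\|\le C\sqrt{\Delta(\theta)} .$$
Dividing $f_\theta$ by $L(\theta)$ adds an error $O(\Delta(\theta))$. This proves (c) with $\delta/2$ in place of $\delta$.

**(c)⇒(a)** is immediate, and **(b)⇒(d)** follows from (F1) and Markov's inequality.

**(d)⇒(e).** Choose $R$ with $P_\theta(B_R)>e^{-\varepsilon/2}$ on $S_\varepsilon$. The set $T=\{L_R\le e^{\varepsilon/2}\}$ is convex, hence connected. The subset $T\cap S_\varepsilon$ is closed in $T$, and it is nonempty because it contains $S_{\varepsilon/2}$. At each of its points,
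$$L(\theta)=L_R(\theta)/P_\theta(B_R)<e^\varepsilon ,$$
and $L$ is continuous there because $S_\varepsilon\subset\operatorname{int}\Theta$. So $T\cap S_\varepsilon$ is also open in $T$. Therefore $T\subset S_\varepsilon$, which proves (e) with $\varepsilon/2$.

**(e)⇒(b).** If $\theta\in S_{\varepsilon/2}$ and $|t|\le\varepsilon/(2R)$, then $L_R(\theta+t)\le e^{R|t|}L(\theta)\le e^\varepsilon$. Hence $L(\theta+t)$ is bounded uniformly in such $\theta$ and $t$. Apply (F1).

Now suppose $\Theta$ is open. Clearly **(c)⇒(g)**.

**(g)⇒(f).** The laws along a maximizing sequence converge, so they are tight. Tight laws with bounded covariances have bounded means, by Chebyshev's inequality.

**(f)⇒(b).** The mean of $P_\theta$ is $\nabla\Delta(\theta)$. By (f), there are $\varepsilon,K>0$ with $|\nabla\Delta|\le K$ on $S_{2\varepsilon}$. Let $\theta\in S_\varepsilon$ and $|t|\le\varepsilon/(2K)$.

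The set of $s\in[0,1]$ with $\theta+st\in S_{2\varepsilon}$ is a closed interval $[0,s_1]$, and $\Delta(\theta+s_1t)\le3\varepsilon/2$. Since $\Theta$ is open and $\Delta$ is continuous on it, $s_1=1$. Thus $\Delta(\theta+t)\le2\varepsilon$, and (F1) gives (b). ∎

## 6. The geometric criterion

**Proof of Theorem 1(2).** Let $t\in U$, and choose $\eta\in\operatorname{int}\Theta$ with $\pi\eta=\theta^*+\pi t$. Then $e^{\kappa^*(t)}=\int_Vf_\eta\,d\lambda<\infty$. We must show that $L(\theta_n+t)$ tends to this value. Arguing along subsequences, we may assume that $f_{\theta_n}\to f_*$ almost everywhere.

Put $\zeta_n=\theta_n+t-\eta$. Then $\zeta_n\cdot y\to0$ on $V$, and $\zeta_n\cdot y\to-\infty$ almost everywhere off $V$. So the convex Borel set
$$\{y:\limsup_n\zeta_n\cdot y\le0\}$$
has full measure. It therefore contains $\operatorname{cc}(\lambda)$, and in particular the finite set $Z$ of (G). By (F2), there are $b_n\to0$ with $\zeta_n\cdot y\le b_n|y|$ on $\operatorname{cone}Z$. Hence
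$$f_{\theta_n+t}(y)\le e^{b_n|y|}f_\eta(y)\qquad\text{for almost every }y\notin B_R .$$
By (F1), dominated convergence applies outside $B_R$. On $B_R$ the factor $e^{t\cdot y}$ is bounded, so the $L^1$ convergence in Lemma 1 applies. Thus $L(\theta_n+t)\to\int_V f_\eta\,d\lambda$. Since $U$ is a neighbourhood of $0$, the measure $\lambda$ is stable.

For the last assertion, suppose $\theta_n+t\in\Theta$ for infinitely many $n$. For these $n$,
$$t+\pi\theta_n-\theta^*\in\Theta-\theta^\circ+V^\perp\subset\overline U .$$
Letting $n\to\infty$ gives $t\in\overline U$. ∎

**Proof of Theorem 1(3).** Every point of $X$ is an atom, so $X\subset\operatorname{cc}(\lambda)$. If $\operatorname{cone}X$ is polyhedral, finitely many points of $X$ generate it. Then (G) holds, and part 2 gives sufficiency.

Conversely, let $\lambda$ be stable. Part 1 gives (M). Take $R,\varepsilon$ as in Theorem 2(e). The cone generated by the finite set $X\cap B_R$ is closed. If some $y_0\in X$ lay outside it, there would be a vector $v$ with $v\cdot y_0>0$ and $v\cdot y\le0$ on $X\cap B_R$. For $\theta\in S_\varepsilon$ and $s\ge0$, we would have
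$$L_R(\theta+sv)\le e^\varepsilon,\qquad L(\theta+sv)\ge\lambda(\{y_0\})e^{(\theta+sv)\cdot y_0}\xrightarrow[s\to\infty]{}\infty .$$
This contradicts (e). Hence $\operatorname{cone}X=\operatorname{cone}(X\cap B_R)$, which is polyhedral. ∎

For general measures we need a substitute for the finite set $X\cap B_R$.

**Lemma 3.** Let $W$ be a subspace and $R,\beta>0$. There is a finite set $Z\subset W\cap\operatorname{cc}(\lambda)$ such that every $v$ with $v\cdot z\le0$ on $Z$ satisfies
$$\lambda\{y\in W\cap B_R:v\cdot y>0\}\le\beta .$$

*Proof.* We use induction on $\dim W$. The case $W=\{0\}$ is trivial. It suffices to treat unit vectors $v\in W$. Let $\mu$ be the restriction of $\lambda$ to $W\cap B_R$. For each unit vector $u\in W$, we find a finite set $Z_u$ that works for all $v$ near $u$.

Suppose $\mu\{u\cdot y>0\}>0$. Let $z$ be the barycentre of $\mu$ on this set, and put $Z_u=\{z\}$. By (F3), $z\in\operatorname{cc}(\lambda)$. Every $v$ near $u$ has $v\cdot z>0$, so there is nothing to check.

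Suppose instead that $\mu\{u\cdot y>0\}=0$. By dominated convergence, $\mu\{u\cdot y<0<v\cdot y\}\le\beta/2$ for all $v$ near $u$. Let $Z_u$ be given by the induction hypothesis for $W\cap u^\perp$ and $\beta/2$. If $v\cdot z\le0$ on $Z_u$, then also $\mu\{u\cdot y=0<v\cdot y\}\le\beta/2$.

Finitely many of these neighbourhoods cover the unit sphere of $W$. Take the union of the corresponding sets $Z_u$. ∎

**Proof of Theorem 1(4).**

*Step 1: a finite set that controls $V$.* The law $P^*$ has mean $0$ and its support spans $V$. So $P^*(u\cdot Y>0)>0$ for each unit vector $u\in V$. By (F3), there is $z\in V\cap\operatorname{cc}(\lambda)$ with $u\cdot z>0$. Compactness of the sphere gives a finite set $Z_0\subset V\cap\operatorname{cc}(\lambda)$ such that $v\cdot z\le0$ on $Z_0$ forces $v\in V^\perp$.

*Step 2: directions of escape.* We construct vectors $v_k$ and bounded Borel sets $E_k$ of positive measure, by induction on $k\geq1$. Put
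$$\beta_k=2^{-k}\min\{1,\lambda(E_1),\dots,\lambda(E_{k-1})\}.$$
Let $Z_k$ be the union of $Z_0$ and the set given by Lemma 3 for $W=\mathbb R^d$, $R=k$, $\beta=\beta_k$.

Since (G) fails, the complement of $B_k\cup\operatorname{cone}Z_k$ has positive measure. The cone is an intersection of finitely many half-spaces. So there are a vector $v_k$ with $v_k\cdot z\le0$ on $Z_k$, and a bounded Borel set
$$E_k\subset\{|y|>k,\ v_k\cdot y>0\}\quad\text{with}\quad\lambda(E_k)>0 .$$
The set $D_k=\{y\in B_k:v_k\cdot y>0\}$ has measure at most $\beta_k$. It is disjoint from $V$, by Step 1.

The sets $D_j$ with $j\le k$ miss $E_k$, and $\sum_{j>k}\lambda(D_j)\le\lambda(E_k)/2$. Hence $E_k'=E_k\setminus\bigcup_jD_j$ has positive measure.

*Step 3: the new measure.* Let $(\vartheta_k)$ be maximizing for $\lambda$. Choose $s_k>0$ so large that $\theta_k=\vartheta_k+s_kv_k$ satisfies $\int_{E_k'}f_{\theta_k}\,d\lambda\ge k$. Then choose $w_k\in(0,1]$ with $w_k\int_{D_k}f_{\theta_k}\,d\lambda\le1/k$. Define
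$$w(y)=\inf\big(\{1\}\cup\{w_k:y\in D_k\}\big),\qquad \lambda'=w\lambda .$$
By the Borel–Cantelli lemma, $w>0$ almost everywhere. Also $w=1$ on $V$ and on every $E_k'$.

Let $L'$ be the Laplace transform of $\lambda'$. Jensen's inequality gives
$$L(\theta)\ge L'(\theta)\ge E^*e^{(\theta-\theta^*)\cdot Y}\ge1 .$$
So $\inf L'=1$, and $(\vartheta_k)$ is maximizing for $\lambda'$. Since $wf_{\vartheta_k}\to f_*$ in $L^1(\lambda)$, the limit $P^*$ is unchanged, and (M) persists.

For any fixed $R$ and all $k\ge R$,
$$L_R'(\theta_k)\le L(\vartheta_k)+1/k\to1,\qquad L'(\theta_k)\ge k .$$
Thus $\lambda'$ violates Theorem 2(e) and is unstable. ∎

The final assertion of Theorem 1 follows from parts 1, 2 and 4, because (G) depends only on the null sets of $\lambda$. We need only check that every equivalent measure has bounded likelihood. By (M) and (F3), $0\in\operatorname{cc}(\lambda)$. If the Laplace transform of an equivalent measure tended to $0$ along $(\theta_n)$, a subsequence would satisfy $\theta_n\cdot y\to-\infty$ almost everywhere. These points $y$ would form a convex Borel set of full measure that omits $0$, a contradiction.

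## 7. Proof of Theorem 4

**Lemma 4.** Let $\eta=\eta(\theta)$. Suppose that, as $\Delta=\Delta(\theta)\to0$, the mean and covariance of $P_\eta$ converge to those of a law equivalent to $P^*$. Suppose also that $r(\Delta)\to0$ and
$$\int_{V^c}(1+|y|^2)\,dP_\eta=O(r(\Delta)).\tag{5}$$
Then $I(\eta)$ recovers $N$ at rate $r(\Delta)$.

*Proof.* Fix $a\in\operatorname{supp}P^*$. For a unit vector $u\in N$, we have $u\cdot(y-a)=0$ for $\lambda$-almost every $y\in V$. The means are bounded, so
$$|I(\eta)u|=\big|E_\eta\big[(Y-E_\eta Y)\;u\cdot(Y-a)\big]\big|\le Cr(\Delta).$$
By the min–max principle, the smallest $\dim N$ eigenvalues are at most $Cr(\Delta)$. The limiting covariance has kernel $N$, so the other eigenvalues are eventually at least some $\gamma>0$.

Let $\widehat\Pi$ be the spectral projection for the small eigenvalues, and let $\Pi$ be the projection onto $N$. They have equal rank, so
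$$\|\widehat\Pi-\Pi\|=\|(1-\widehat\Pi)\Pi\|\le\gamma^{-1}\|I(\eta)\Pi\|\le C\gamma^{-1}r(\Delta).\qquad∎$$

**Part 1.** Fix $\alpha$. The law with density proportional to $q_\alpha$ is equivalent to $P^*$, and it has all moments by Lemma 2. By (3) and (4), the first two moments of $P_{\theta^{[\alpha]}}$ converge to those of this law. Since $q_\alpha=0$ off $V$ and $L\ge1$, inequality (3) gives
$$\int_{V^c}(1+|y|^2)\,dP_{\theta^{[\alpha]}}\le C\alpha^{-2}\Delta^{1-\alpha},\tag{6}$$
with $C$ independent of $\alpha$. Apply Lemma 4.

**Part 2.** Take $\alpha=1/\log(1/\Delta)$. Theorem 3 gives convergence of the first two moments. The right side of (6) equals $Ce\,\Delta\log^2(1/\Delta)$. Apply Lemma 4.

**Part 3.** Moments converge by Theorem 2(c), so it remains to verify (5). By (1),
$$\tau:=\int_{V^c}f_\theta\,d\lambda\le e^\Delta-1 .$$
Split the integral in (5) at $|y|=s$. By Theorem 2(b), it is at most $(1+s^2)\tau+Ce^{-\delta s/2}$. The choice $s=(2/\delta)\log(1/\Delta)$ gives the first rate.

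Now suppose that the support $X$ lies in a translate of $\mathbb Z^d$. By Theorem 1(3), (M) holds and $\operatorname{cone}X=\operatorname{cone}Z$ for some finite nonempty $Z\subset X$.

Since $P^*$ has mean $0$, the space $V$ is spanned by differences of atoms in $V$. These are integer vectors, so $\pi$ is a rational matrix. Also $X\subset V+\mathbb Z^d$. Therefore $(1-\pi)X$ has finitely many points in each ball. Choose a finite set $Z'\subset X\setminus V$ that contains a preimage of every nonzero point of $(1-\pi)X$ of norm at most $\max_{z\in Z}|z|$.

Put $\zeta=\theta-\theta^\circ$. Each $z\in(Z\setminus V)\cup Z'$ is an atom off $V$, so $\lambda(\{z\})e^{\theta\cdot z}\le\tau$. Hence, for a constant $C_1$ and small $\Delta$, all these points satisfy
$$e^{\zeta\cdot z}\le C_1\tau\le1 .$$
Let $y\in X\setminus V$. Write $y=\sum a_zz$ as in (F2), and put $\sigma=\sum_{z\notin V}a_z$.

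- If $\sigma\ge1$, then $e^{\zeta\cdot y}\le(C_1\tau)^\sigma e^{C|\pi\zeta||y|}\le C_1\tau\,e^{C|\pi\zeta||y|}$.
- If $\sigma<1$, then $|(1-\pi)y|\le\max_{z\in Z}|z|$, so $y-z'\in V$ for some $z'\in Z'$. Hence $e^{\zeta\cdot y}\le C_1\tau\,e^{|\pi\zeta|(|y|+|z'|)}$.

By Lemma 1, $\pi\zeta\to0$ as $\Delta\to0$. So for any fixed $\delta>0$ and all small enough $\Delta$,
$$f_\theta(y)\le C\tau\,e^{\delta|y|}f_{\theta^\circ}(y)\qquad(y\in X\setminus V).$$
Since $\theta^\circ\in\operatorname{int}\Theta$, taking $\delta$ small gives (5) with $r(\Delta)=\Delta$. ∎

## 8. Examples and sharpness

**Example 1: Theorems 6 and 7 of [6] need (M).** In this example we do not normalize $x$ or $\lambda$. For $j=0,1,2,\dots$, give mass $1/j!$ to $(j,0)$ and mass $1$ to $(j,1)$. Then
$$L(\theta)=\exp(e^{\theta_1})+\frac{e^{\theta_2}}{1-e^{\theta_1}},\qquad\Theta=\{\theta_1<0\}.$$
The family is regular, with convex support $[0,\infty)\times[0,1]$. Every face is exposed and is the convex hull of its atoms. So all hypotheses of [6, Theorem 7] hold.

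Observe $x=(2,0)$. The log likelihood is at most $2\theta_1-e^{\theta_1}<-1$, and it tends to $-1$ along $\theta_n=(-1/n,-n)$. This sequence is therefore maximizing. Its log densities converge pointwise, and the limit is finite exactly on the line $y_2=0$. This is the single-hyperplane case, in which [6, Theorem 6] imposes no further condition.

Yet $\kappa_{\theta_n}(t)=\infty$ eventually whenever $t_1>0$. The limit $P^*$ is Poisson with mean $(1,0)\ne x$, so by Theorem 1(1) no maximizing sequence is good. The underlying phenomenon, that a face can have a larger parameter space than the projection of $\Theta$, appears in [3, Section 2.4 and Example 2].

**Example 2: a natural unstable family.** The discrete Gaussian family on $\mathbb Z^2$ has canonical statistic $(k_1,k_2,k_1^2,k_1k_2,k_2^2)$. It is regular, since $\Theta$ consists of the parameters with negative definite quadratic part. At $x=0$, the limit $P^*$ is the point mass at $0$, and (M) holds.

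The cone generated by the support projects onto $\operatorname{cone}\{kk^{\mathsf T}:k\in\mathbb Z^2\}$, which has infinitely many extreme rays. By Theorems 1(3) and 2, the Fisher information is unbounded along some maximizing sequence. So thresholding its eigenvalues fails to recover $N=\mathbb R^5$. By Theorem 4(1), the midpoint rule succeeds along every maximizing sequence.

**Example 3: local finiteness is needed in Theorem 1(3).** Give mass $1$ to $0$. For $k\ge2$, give mass $2^{-k}$ to $u_k=(1,1/k)$ and mass $2^{-k^2}e^{-k^2}$ to $ku_k$. Then $\Theta=\mathbb R^2$ and $\inf L=1$.

Condition (G) fails, because a cone generated by finitely many atoms omits $ku_k$ for all large $k$. However, $L(\theta)\le2$ implies $e^{\theta\cdot u_k}\le2^k$, and hence $P_\theta(\{ku_k\})\le e^{-k^2}$. So $\lambda$ is stable by Theorem 2(b). Together with Theorem 1(4), this shows that for general measures stability depends on the weights as well as on the support.

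**Example 4: the rates $\sqrt\Delta$ and $\Delta$ are optimal.** Give mass $1/2$ to each of $(-1,0)$, $(1,0)$ and $(1,1)$. Then $L(\theta)=\cosh\theta_1+\frac12e^{\theta_1+\theta_2}$, and $N$ is the second coordinate axis.

For $\theta=(t,-1/t)$ with $t\downarrow0$, we have $\Delta\sim t^2/2$ and $E_\theta Y_1\sim t$. So the exponent $1/2$ in Theorem 2(c) cannot be increased.

For $\theta=(0,-s)$ with $s\to\infty$, put $p=P_\theta(\{(1,1)\})$. Then $p\sim\Delta$ and
$$I(\theta)=(1-p)\begin{pmatrix}1+p&p\\p&p\end{pmatrix}.$$
The small eigenvalue is asymptotic to $p$, and so is the angle between its eigenvector and $N$. So the lattice rate in Theorem 4(3) is attained.

**Example 5: the threshold in Theorem 3 is exact.** This is a variant of the example in [6, Appendix D]. Give mass $1$ to $0$ and to each point $(j,1)$, $j=0,1,2,\dots$. Then $L(\theta)=1+e^{\theta_2}/(1-e^{\theta_1})$ on $\Theta=\{\theta_1<0\}$, and $P^*$ is the point mass at $0$.

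Fix any $\theta_0\in\Theta$. Given any positive sequences $\alpha_n\to0$ and $\Delta_n\to0$, put
$$\theta_n=\Big(-\alpha_n,\ \log\big[(e^{\Delta_n}-1)(1-e^{-\alpha_n})\big]\Big),$$
so that $\Delta(\theta_n)=\Delta_n$. Write $\theta_n^{[\alpha_n]}=(-a_n,b_n)$. For large $n$ we have $0<a_n\le C\alpha_n$ and $e^{b_n}\ge c\,\Delta_n\alpha_n$, with $c>0$. The normalizing constants are bounded, by convexity of $L$. Therefore
$$E_{\theta_n^{[\alpha_n]}}|Y|^k\ge c'\Delta_n\alpha_n\sum_{j\ge0}j^ke^{-a_nj}\ge c''\,\frac{\Delta_n}{\alpha_n^k}.$$
So in this regular lattice family, convergence of the $k$th absolute moment forces $\Delta_n=o(\alpha_n^k)$.

## References

1. L. D. Brown, *Fundamentals of Statistical Exponential Families*, Institute of Mathematical Statistics, 1986.
2. I. Csiszár and F. Matúš, Convex cores of measures on $\mathbb R^d$, *Studia Sci. Math. Hungar.* 38 (2001), 177–190.
3. I. Csiszár and F. Matúš, Closures of exponential families, *Ann. Probab.* 33 (2005), 582–600.
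4. I. Csiszár and F. Matúš, Generalized maximum likelihood estimates for exponential families, *Probab. Theory Related Fields* 141 (2008), 213–246.
5. M. Dudík, R. E. Schapire and M. Telgarsky, *Astral Space: Convex Analysis at Infinity*, arXiv:2205.03260.
6. D. J. Eck and C. J. Geyer, Computationally efficient likelihood inference in exponential families when the maximum likelihood estimator does not exist, *Electron. J. Stat.* 15 (2021), 2105–2156. Statements and numbering refer to arXiv:1803.11240.
7. F. Matúš, On limiting towards the boundaries of exponential families, *Kybernetika* 51 (2015), 725–738.
8. A. Rinaldo, S. E. Fienberg and Y. Zhou, On the geometry of discrete exponential families with application to exponential random graph models, *Electron. J. Stat.* 3 (2009), 446–484; arXiv:0901.0026.
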